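\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{frontmatter}

\title{Exact criteria for reentrance and the number of critical and compensation points in the decorated Ising ferrimagnet with an arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed spin-1/2 and spin-$S$ Ising ferrimagnet on a decorated Bethe lattice is analysed for all spins $S$, coordination numbers $q$, single-ion anisotropies and next-nearest-neighbour interactions $J'$. It is proved that reentrance is possible if and only if $S(q-2)>1$, which corrects the earlier criterion $q>4$. For $J'\geq0$ the largest number of phase transitions is three if $S$ is an integer and $q\geq5$, and one otherwise. For $J'<0$ five successive transitions occur for every $S\geq1$ if $q\geq18$ and for every $q\geq5$ if $S\geq11$, and five is the maximum for $S=1$ and $3/2$. The largest number of compensation points is two for every integer spin and one for every half-odd-integer spin. The counts for $J'\geq0$ extend to other lattices and prove the distinction between the two kinds of spin anticipated by Oitmaa and Zheng.
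\end{abstract}

\end{frontmatter}

\section{Introduction}

Heating a ferrimagnet need not simply weaken its magnetization. The moments of its sublattices may cancel at a compensation point inside the ordered phase \cite{Neel}, and long-range order may appear and disappear several times in a series of reentrant transitions. Approximate theories can produce such effects spuriously. It is therefore useful to know exactly when they occur, and how often.

Decorated Ising models are well suited to this question, since they map onto the ordinary Ising model \cite{Fisher,Syozi72}. Nakano, Syozi and Miyazima found decorated lattices with three transitions, caused by a competing direct coupling and the entropy of the decorating spins \cite{Nakano,Syozi68,Miyazima}. More elaborate decorations with several transitions followed \cite{Fradkin,Kitatani}. The ferrimagnet with one spin $S$ on each bond and a single-ion anisotropy was studied on the square lattice by effective-field theory \cite{Kaneyoshi} and then exactly \cite{Jascur,Dakhama}. Oitmaa and Zheng \cite{OZ} treated the cubic lattice with a next-nearest-neighbour interaction $J'\geq0$. They found up to three transitions and two compensation points for $S=1$, but one transition and at most one compensation point for $S=3/2$. They expected this difference to persist for higher spins.

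Stre\v{c}ka and Ekiz \cite{SE} solved the same model on the Bethe lattice and admitted both signs of $J'$. From phase diagrams for $S=1$ they reported up to three critical points and two compensation points. They also concluded that reentrance requires a coordination number $q>4$, as in a related Ising--Heisenberg model \cite{SE10}. More recently, reentrance in a magnetic field was found on the Lieb lattice \cite{SK}. Zarubin and Kassan-Ogly \cite{ZK} obtained five transitions on a multiply decorated square lattice with inequivalent axes, and one or three in the isotropic case. The counts in Refs.~\cite{OZ,SE,ZK} come from solving the exact equations at selected parameters. To our knowledge, no bounds covering all spins and couplings have been proved. The present work derives such bounds for the model of Ref.~\cite{SE}. It also shows that one decorating spin per bond, with all bonds equivalent, suffices for five transitions.

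The paper is arranged as follows. Section 2 recalls the exact solution and establishes four properties of a single decorating spin. Section 3 uses them to obtain the criterion for reentrance and to count the critical and compensation points. Section 4 gives a summary and states what remains open.

\section{Model and method}

Consider a Bethe lattice of coordination number $q\geq3$, with a spin $\sigma=\pm1/2$ on each site and a spin $S_i=-S,\ldots,S$ on each bond. The Hamiltonian is
\begin{equation}
{\cal H}=-J\sum^{nn}S_i\sigma_k-J'\sum^{nnn}\sigma_k\sigma_l-D\sum_iS_i^2 .
\end{equation}
We set $J=-1$, $j=J'/2$ and $\beta=1/(k_{\rm B}T)$. Summing over a decorating spin leaves a bond weight proportional to $\exp(2K\sigma_k\sigma_l)$, where \cite{SE}
\begin{equation}
K=j\beta+\varphi,\quad \varphi=\ln\frac{V_1}{V_2}>0,\quad
V_1=\sum_{n=-S}^Se^{\beta(Dn^2+n)},\quad V_2=\sum_{n=-S}^Se^{\beta Dn^2}.
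\label{K}
\end{equation}
The critical coupling of the Bethe lattice is \cite{Baxter}
\begin{equation}
\kappa=\ln\frac{q}{q-2}.
\end{equation}
The spins $\sigma$ have uniform order (F) for $K>\kappa$ and staggered order (A) for $K<-\kappa$. Otherwise the system is paramagnetic (P). A \emph{transition} is a sign change of $|K|-\kappa$ as a function of $\beta>0$, and \emph{reentrance} means at least two transitions.

The terms of $V_1$ and $V_2$ define probability distributions $p_1(n)$ and $p_2(n)$, with averages $\langle\cdot\rangle_{1,2}$ and entropies $s_{1,2}$. Covariances will refer to $p_1$. Besides $\varphi$ we need
\begin{equation}
M=\langle n\rangle_1=\langle|n|\tanh(\beta|n|)\rangle_1,\qquad
\Delta=s_1-s_2=\varphi-\beta\frac{d\varphi}{d\beta}.
\label{MD}
\end{equation}
The second form of $M$ shows that $M$ is positive and grows under $S\to S+1$. In phase F the total magnetization is a non-zero multiple of $1-qM$ \cite{SE}. The compensation points are thus the roots of $M=1/q$ that lie in this phase.

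For $D<0$ we write
\begin{equation}
t=\beta|D|,\qquad b=2a=1/|D|,\qquad h=bt=\beta,\qquad L=S+\tfrac12 ,
\end{equation}
so that $p_1(n)\propto e^{-tn^2+hn}\propto e^{-t(n-a)^2}$. A dot denotes $d/dt$ at fixed $b$. We shall use Poisson's formula
\begin{equation}
\sum_ce^{-t(c-a)^2}=\sqrt{\frac\pi t}\Big[1+2\sum_{k\geq1}(\pm1)^ke^{-z_k}\cos2\pi ka\Big],\qquad z_k=\frac{\pi^2k^2}{t},
\label{P}
\end{equation}
where $c$ runs over all integers (upper sign) or all half-odd integers (lower sign).

\medskip\noindent
\textbf{Property 1.} \emph{One has $dM/d\beta\geq0$ if $D\geq0$, and also if $D\leq-1$ and $S$ is a half-odd integer. If $-1\leq D<0$, then $dM/d\beta>0$ wherever $M<1/2$.}
\medskip

Let $\chi>0$ be the variance of $n$. For $D\geq0$ we have $dM/d\beta=\chi+D\Cov(|n|\tanh\beta|n|,n^2)>0$, because both arguments of the covariance increase with $|n|$.

For $D<0$ put $y=n-1/2\in\{-L,\ldots,L-1\}$. Its probabilities are $P_y\propto e^{-ty^2+(h-t)y}$. If $D\geq-1$, then $h\geq t$ and $P_y\geq P_{-y}$ for $0<y<L$. With $m_2=\langle y^2\rangle_1<L^2$ and $M<1/2$ this gives
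\begin{align*}
\Cov(y,y^2)&=\sum_{0<y<L}y(y^2-m_2)(P_y-P_{-y})-L(L^2-m_2)P_{-L}\\
&\leq(L^2-m_2)\langle y\rangle_1<0 .
\end{align*}
Hence $\beta\,dM/d\beta=(h-t)\chi-t\Cov(y,y^2)>0$.

It remains to treat half-odd-integer $S$ with $h\leq t$. For $S=1/2$ we have $M=\frac12\tanh(\beta/2)$, so let $S\geq3/2$. We use the maximum principle, which was applied to other truncated theta series in Ref.~\cite{CL}. Regard $h$ and $t$ as independent and define
\[
f=\partial_h\chi/\chi,\qquad W=h-t(f+2M),\qquad {\cal L}=\partial_t+\partial_h^2+2(f+M)\partial_h .
\]
Here $\chi=\partial_hM$, and $f\chi$ is the third cumulant of $n$. The identity $\partial_tV_1=-\partial_h^2V_1$ gives $\partial_tM=-\chi(f+2M)$, so $\beta\,dM/d\beta=\chi W$. Further differentiation gives ${\cal L}M=2\chi f$ and
\begin{equation}
{\cal L}f=-4\chi f,\qquad {\cal L}W=f .
\label{pde}
\end{equation}
We examine $f$ and $W$ on the sides of the triangle $0\leq h\leq t\leq t_*$, with $t_*$ large. On $h=0$ both vanish by symmetry.

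On $h=t$ the value $y=-L$ has a probability $\epsilon\leq1/(2L)$. The remaining values have a symmetric distribution that is non-increasing in $|y|$, so its variance $v$ is at most $L(L-1)/3$. The third cumulant is therefore
\[
-\epsilon(1-\epsilon)L\,[(1-2\epsilon)L^2-3v]\leq0 .
\]
Thus $f\leq0$, and $W\geq0$ because $M=1/2-\epsilon L$.

On $t=t_*$ put $u=e^{-h}$ and $w=e^{h-2t}\leq\min(u,e^{-t})$. The weight of $y$ relative to $y=0$ is $u^{y(y-1)/2}w^{y(y+1)/2}$. The weights are thus $1$, $u$, $w$ and multiples of $uw$. The third cumulant, multiplied by the cube of their sum, is a polynomial $\Pi(u,w)$ with linear part $w-u$.

For $u$ below some constant $u_0$ we have $\partial_w\Pi>0$, so $\Pi(u,w)\leq\Pi(u,u)\leq0$ by the result for $h=t$. Moreover $\Pi(1,w)=0$ and $\Pi(u,0)=-u(1-u)$, so $\Pi=(1-u)[-u+O(w)]$. This is non-positive for $u\geq u_0$ once $t_*$ is large. Hence $f\leq0$ on this side too. The same weights give, uniformly in $h$,
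\[
f+2M-1=\frac{\Cov(y,y^2)}{\chi}=\frac{w-u+O(uw)}{w+u+O(uw)}=-\tanh(t-h)+O(e^{-t}).
\]
The function $t\tanh\xi-\xi$ is concave on $0\leq\xi\leq t$, so its minimum is at an end point. Therefore $W\geq-O(t_*e^{-t_*})$ on this side.

Now choose $\Lambda>4S^2\geq4\chi$. At a positive interior maximum of $e^{\Lambda t}f$ we would have $0\geq{\cal L}(e^{\Lambda t}f)=(\Lambda-4\chi)e^{\Lambda t}f>0$. Thus $f\leq0$ throughout the triangle. Then ${\cal L}(W-\delta t)<0$ for every $\delta>0$, so $W-\delta t$ has no interior minimum. Letting $\delta\to0$ and $t_*\to\infty$ yields $W\geq0$, which proves Property 1.

\medskip\noindent
\textbf{Property 2.} \emph{Let $S\geq2$ be an integer and $D<-1$. Every stationary point of $M(t)$ with $M\leq1/3$ is a strict maximum.}
\medskip

Here $0<a<1/2$. Writing $\dot M=\Cov(n,bn-n^2)$ as a sum over pairs gives
\begin{equation}
V_1^2\dot M=\sum_{m<n}(n-m)^2(b-m-n)\,e^{-t(m^2+n^2)+h(m+n)} .
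\label{pair}
\end{equation}
We distinguish three ranges of $t$.

(i) \emph{If $tL^2\leq25/8$, then $\dot M>0$.} The terms of (\ref{pair}) with $n-m=d$ add up to a positive multiple of $Y_{S-d/2}(2t)$, where
\[
Y_R(\tau)=\sum_{c=-R}^R(a-c)e^{-\tau(c-a)^2}.
\]
It suffices to prove $Y_R(\tau)>0$ for $\tau\leq1$ and $\sqrt\tau(R+1)\leq5/2$. This inequality says that the mean of a spin $R$ is below $a$. The mean grows under $R\to R+1$, so we may assume $3/2<\sqrt\tau(R+1)\leq5/2$. Then
\[
Y_R=Y_\infty+\sum_{c\geq R+1}\int_{c-a}^{c+a}(2\tau r^2-1)e^{-\tau r^2}dr .
\]
All these integrals are positive. In the first one $1\leq\sqrt\tau\,r\leq3$, so it is at least $34e^{-9}a>0.0041a$. On the other hand, differentiating (\ref{P}) in $a$ gives
\begin{equation}
Y_\infty(\tau)=2(\pi/\tau)^{3/2}\sum_{k\geq1}(\pm1)^kk\,e^{-\pi^2k^2/\tau}\sin2\pi ka .
\label{Y}
\end{equation}
For $\tau\leq1$ this implies $|Y_\infty|\leq4\pi^{5/2}a\sum_kk^2e^{-\pi^2k^2}<0.0037a$. Hence $Y_R>0$.

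(ii) \emph{If $25/(8L^2)\leq t\leq2$ and $\dot M=0$, then $\ddot M<0$.} Let $\mu$ be the value of $M$ at the stationary point and put $\nu=a-\mu$. Now $z=z_1>4.9$ and $|\sin2\pi ka|\leq k\sin2\pi a$. The first term of (\ref{Y}) therefore dominates, and $Y_\infty(t)>0$ for the upper sign. The untruncated mean is thus below $a$, so $0<\nu<a$. The function
\[
G(t)=\sqrt{t/\pi}\sum_{n=-S}^S(n-\mu)e^{-t(n-a)^2}
\]
is a positive multiple of $M-\mu$, so it suffices to show $\ddot G<0$. Write $G=G_\infty-G_{\rm out}$, where the sums run over all integers and over $|n|>S$, respectively. By (\ref{P}),
\[
t^2\ddot G_\infty=2\sum_{k\geq1}e^{-z_k}\Big[\nu(z_k^2-2z_k)\cos2\pi ka-(z_k^3-4z_k^2+2z_k)\frac{\sin2\pi ka}{\pi k}\Big].
\]
For $k\geq2$, each polynomial times $e^{-z_k}$ is at most $4k^6e^{-(k^2-1)z}$ times its value at $k=1$. These factors sum to less than $0.001$, whence
\[
t^2\ddot G_\infty\leq2ze^{-z}\Big[\nu(z-2)(\cos2\pi a+0.001)-0.999(z^2-4z+2)\frac{\sin2\pi a}{\pi}\Big].
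\]
For $a\geq0.3$ both terms are negative. For $a\leq0.3$ we have $\sin2\pi a\geq\pi a>\pi\nu$ and $z^2-4z+2>2(z-2)$. In either case $\ddot G_\infty<0$.

Next put $Q(r)=(r^2-r-\frac14)e^{-r}$ and $r_\pm=t(n\pm a)^2$. For $n>S$ we have $r_\pm\geq25/8$, and
\[
t^2\ddot G_{\rm out}=\sqrt{t/\pi}\sum_{n>S}[(n-\mu)Q(r_-)-(n+\mu)Q(r_+)] .
\]
Since $\mu<a$ and $Q(r_\pm)>0$, each bracket exceeds $[\sqrt{r_-}Q(r_-)-\sqrt{r_+}Q(r_+)]/\sqrt t$. This is positive, because for $r\geq25/8$
\[
\frac{d}{dr}\big[\sqrt r\,Q(r)\big]=-r^{-1/2}e^{-r}\big(r^3-\tfrac72r^2+\tfrac54r+\tfrac18\big)<0 .
\]
Hence $\ddot G<0$.

(iii) \emph{If $t\geq2$ and $M\leq1/3$, then $\dot M<0$.} In (\ref{pair}) the terms with $m+n=0$ sum to less than $4.01be^{-2t}$. For $l=m+n\geq1$, the pairs $(m,n)$ and $(-n,-m)$ together give $-2(n-m)^2e^{-t(m^2+n^2)}(l\sinh hl-b\cosh hl)$. It suffices to show
\begin{equation}
2(\sinh h-b\cosh h)>4.01\,be^{-t}.
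\label{low}
\end{equation}
Indeed, all terms with $l\geq1$ are then negative, and the term $(0,1)$ outweighs those with $l=0$.

For $b\leq0.8$, the left side of (\ref{low}) increases with $t$, so we may take $t=2$. The power series of $b^{-1}\sinh2b-\cosh2b$ shows that it decreases with $b$. At $b=0.8$ it exceeds $0.39>2.005e^{-2}$, as required.

For $b>0.8$ we have $h>1.6$. The mean of a spin 1 does not exceed $M$, so $2\sinh h/(e^t+2\cosh h)\leq1/3$. This gives $e^{t-h}\geq2-4e^{-3.2}$ and hence $t(1-b)>0.6$. Inequality (\ref{low}) is equivalent to
\[
t(1-b)>t(1+b)e^{-2h}+4.01\,bte^{-t-h},
\]
whose right side is at most $6.01te^{-1.6t}<0.5$. This proves Property 2.

\medskip\noindent
\textbf{Property 3.} \emph{One always has $-\ln(2S+1)<\Delta\leq\ln2$. If $D\geq0$ or $S$ is a half-odd integer, then $\Delta\leq0$.}
\medskip

The lower bound follows from $s_1>0$ and $s_2\leq\ln(2S+1)$. For the upper bounds we use a standard comparison of two probability distributions. If $p_k$ and $P_k/p_k$ are both non-increasing in $k$, then
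\begin{equation}
-\sum P_k\ln P_k\leq-\sum P_k\ln p_k\leq-\sum p_k\ln p_k .
\label{comp}
\end{equation}
The first step is Gibbs' inequality. The second holds because $P_k-p_k$ changes sign at most once, from plus to minus. For $D\geq0$, both $p_2$ and $\cosh\beta n$ are non-decreasing in $|n|$, and the same two steps give $s_1\leq-\langle\ln p_2\rangle_1\leq s_2$.

For $D<0$ arrange the distances $|n-a|$ as $d_0\leq\cdots\leq d_{2S}$. Of any three values of $n$, two lie on the same side of $a$. Hence $d_{i+2}\geq d_i+1$ and $d_{2k}\geq k$.

If $S$ is an integer, let $P_k$ be the total probability of the states with indices $2k$ and $2k+1$, with $P_k=0$ for $k>S$. Then $P_{k+1}\leq e^{-(2k+1)t}P_k$. The ordered values of $n^2$ are $0,1,1,4,4,\ldots$, and the gap following index $k$ is at most $2k+1$. By (\ref{comp}) the entropy of $P$ is at most $s_2$. Merging states in pairs lowers the entropy by at most $\ln2$, so $\Delta\leq\ln2$.

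If $S$ is a half-odd integer, let $a'\leq1/2$ be the distance from $a$ to the nearest integer. The points $a$ and $a'$ have the same ordered distances $\xi_0\leq\xi_1\leq\cdots$ to the set of all half-odd integers, and $\xi_{k+2}=\xi_k+1$. For $a'$, the allowed values of $n$ realize $\xi_0,\ldots,\xi_{2S}$.

For $a$, the lists $d_k$ and $\xi_k$ agree until the allowed values to the right of $a$ run out. From then on $d_{k+1}=d_k+1$ with $d_k\geq\xi_k$, so $d_{k+1}^2-d_k^2\geq2\xi_k+1\geq\xi_{k+1}^2-\xi_k^2$. Thus (\ref{comp}) gives $s_1(a)\leq s_1(a')$ at fixed $t$. Finally, $\partial_hs_1=-\Cov(n,hn-tn^2)=-\beta\,dM/d\beta\leq0$ for $h\leq t$ by Property 1. Hence $s_1(a')\leq s_1(0)=s_2$, which proves Property 3.

\medskip\noindent
\textbf{Property 4.} \emph{One has $d\varphi/d\beta>0$ unless $S$ is an integer and $D<-1$. In that case the set where $d\varphi/d\beta<0$ is a half-line $\beta>\beta_0$, on which $-d\varphi/d\beta$ is log-concave.}
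\medskip

If $\Delta\leq0$, the claim follows from (\ref{MD}) and $\varphi>0$. So let $S$ be an integer and $D<0$.

(i) \emph{If $t\leq7/4$, then $\dot\varphi>0$.} Since $V_2$ decreases, it suffices to show that $V_1-V_2$ increases. We have
\[
\dot V_1-\dot V_2=4\sum_{n=1}^Sn\,e^{-tn^2}\sinh\frac{hn}2\Big(b\cosh\frac{hn}2-n\sinh\frac{hn}2\Big).
\]
The terms change sign at most once, from plus to minus. It is therefore enough to prove positivity for $S=\infty$. Put $\xi=ta^2$ and $C=(\xi-\frac12)e^\xi+\frac12$, so that $\xi\leq e^\xi-1\leq2C$. By (\ref{P}), the quantity $t\sqrt{t/\pi}\,(\dot V_1-\dot V_2)$ for $S=\infty$ equals
\[
C+2\sum_{k\geq1}e^{-z_k}\Big\{[C+z_k(e^\xi-1)]\cos2\pi ka-(z_k-\tfrac12)(1-\cos2\pi ka)\Big\}.
\]
As $1-\cos2\pi ka\leq2z_k\xi$, each brace is at least $-(1+4z_k^2)C$. For $z_1>5.6$ one has $2\sum_k(1+4z_k^2)e^{-z_k}<0.94$, so the expression is positive.

From now on $t\geq7/4$ and $x=e^{-t}<0.174$.

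(ii) \emph{If $b\geq1$, then $\dot\varphi>0$.} Write $\dot\varphi=\langle n^2\rangle_2-\langle E_n\rangle_1$ with $E_n=n(n-b)$, and let $N=\lfloor b\rfloor$. We have $E_n\leq0$ for $0\leq n\leq N$. For $k\geq1$ we have $E_{-k}\geq2k$ and $E_{N+1+k}\geq2k+1$, so these states contribute at most $\sum_{i\geq2}ix^i<x/2$ to $\sum E_ne^{-tE_n}$.

If $b\leq3/2$, the remaining state $N+1$ contributes at most $x$. Otherwise it contributes at most $1/(et)<1/2$, while $n=1$ contributes less than $-1/2$. Since $V_1\geq2$, we obtain $\langle E_n\rangle_1<x<2x/(1+2x)\leq\langle n^2\rangle_2$.

(iii) \emph{The case $b<1$.} Write $\varphi=\ln(1+\psi)$, where
\[
\psi=\frac{4e^{-t}\sinh^2(bt/2)\,B}{V_2},\qquad B=\sum_{n=1}^S\sum_{|k|<n}(n-|k|)e^{-t(n^2-1-kb)} .
\]
We show that the third $t$-derivative of $\ln\psi$ is positive, factor by factor.

The factor $\sinh^2(bt/2)$ contributes $4t^{-3}r^3\cosh r/\sinh^3r$ with $r=bt/2$. This decreases with $r$, since $3\sinh2r<2r(\cosh2r+2)$. It is thus at least its value at $b=1$, which is $2\sum_{k\geq1}k^2x^k$.

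The factor $1/V_2$ contributes the third cumulant of $n^2$ under $p_2$. This equals $\langle n^2(n^2-m)(n^2-2m)\rangle_2$ with $m=\langle n^2\rangle_2<1/2$, so it is non-negative.

The factor $B\geq1$ contributes minus the third cumulant of the energies $E=n^2-1-kb\geq0$. That cumulant is at most $\sum E^3e^{-tE}$, counted with multiplicity, and $E^3e^{-tE}$ decreases for $E\geq2$. Treating $n=2$, $n=3$ and $n\geq4$ in turn bounds it by
\[
8x^2+81x^3+216x^6+686x^7+3072x^8+\sum_{n\geq4}n^2(n^2-n)^3x^{n^2-n}.
\]
This is less than $8x^2+81x^3+14x^4$, which is less than $2x+8x^2+18x^3+32x^4$ because $63x^2<2$. The three contributions therefore have a positive sum.

It follows that $g=-\dot\psi/\psi$ is concave for $t\geq7/4$. It starts negative by (i) and tends to $1-b>0$. Hence $g$ is non-decreasing, it is positive exactly on a half-line, and $\ln\psi$ is concave. On that half-line
\[
\ln(-\dot\varphi)=\ln g-\ln(1+e^{-\ln\psi})
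\]
is a sum of two concave functions. This proves Property 4.

\section{Results and Discussion}

We start from the ground state. Let $g_1$ and $g_2$ be the numbers of values of $n$ that maximize $Dn^2+n$ and $Dn^2$, respectively. As $\beta\to\infty$,
\begin{equation}
K=[j-j_0(D)]\beta+\ln\frac{g_1}{g_2}+o(1),\quad j_0(D)=\max_nDn^2-\max_n(Dn^2+n).
\label{gs}
\end{equation}
The low-temperature phase is F for $j>j_0$ and A for $j<j_0$, and in both cases the number of transitions is odd. The boundary $j_0(D)$ is continuous. Finitely many strict inequalities for $K$ at given temperatures survive small changes of $j$ and $D$. In particular, an even number of transitions can always be increased by moving $j$ slightly away from $j_0$.

We turn to the question of when order can be created by heating. Equations (\ref{K}) and (\ref{MD}) give
\begin{equation}
\frac{d}{d\beta}\frac{K-\kappa}{\beta}=\frac{\kappa-\Delta}{\beta^2},\qquad
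\frac{d}{d\beta}\frac{K+\kappa}{\beta}=-\frac{\kappa+\Delta}{\beta^2}.
\label{mono}
\end{equation}
If $\Delta\leq\kappa$ at all temperatures, phase F therefore persists on cooling once it has been entered. By Property 3 this is so for half-odd-integer $S$, for $D\geq0$, and for $q\leq4$. In the same way phase A persists if $\ln(2S+1)\leq\kappa$, that is, if $S(q-2)\leq1$.

These restrictions on $S$ and $q$ are optimal. If $S(q-2)>1$, take $D=0$ and $j=j_0=-S$. Then $K\to-\ln(2S+1)<-\kappa$, and a slight increase of $j$ puts phase F below a window of phase A. This is the classical mechanism of Refs.~\cite{Nakano,Syozi68,Miyazima}.

If $S$ is an integer and $q\geq5$, take $j=0$ and $D=-1$. Then $K\to\ln2>\kappa$. After a slight decrease of $D$ we have $K\to0$, so phase P lies below a window of phase F, as seen for $S=1$ in Refs.~\cite{OZ,SE}. We have thus obtained the following criterion.

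\medskip\noindent
\textbf{Result 1.} \emph{Staggered order appears on heating for some $J'$ and $D$ if and only if $S(q-2)>1$. Uniform order does so if and only if $S$ is an integer and $q\geq5$. In particular, reentrance is possible if and only if $S(q-2)>1$.}
\medskip

The condition $q>4$ of Ref.~\cite{SE} is therefore correct for uniform order, but it is not necessary for reentrance even when $S=1$. For example, $q=4$, $D=0$ and $J'=-1.9$ give $e^K=\frac13e^{\beta/20}(1+e^{-\beta}+e^{-2\beta})$. This is below $0.41<e^{-\kappa}$ at $\beta=3$ and diverges as $\beta\to\infty$. On heating, the system passes through F--P--A--P.

Next we count the transitions for $J'\geq0$. Here $K>0$, so phase A is absent. By Property 4, $K$ is increasing unless $S$ is an integer and $D<-1$. In that case $K$ decreases on the set where $-d\varphi/d\beta>j$. By log-concavity this set is an interval, and for $j=0$ it is a half-line. Hence $K$ has at most three monotone pieces, and two if $j=0$. For $q\geq5$ the second construction above gives two transitions at $j=0$, and a small $j>0$ adds a third.

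\medskip\noindent
\textbf{Result 2.} \emph{Let $J'\geq0$. There is at most one transition unless $S$ is an integer, $q\geq5$ and $D<-1$. For every integer $S$ and every $q\geq5$, the largest number of transitions is two at $J'=0$ and three in the range $J'>0$.}
\medskip

An antiferromagnetic $J'$ allows longer sequences. Let $S\geq3/2$ and $q\geq5$. Take $D=-1/(2S-1)$, for which the states $n=S$ and $S-1$ are degenerate, and $j=j_0(D)<0$. Then
\begin{equation}
e^K=\rho(t)=\frac{\sum_{k=0}^{2S}e^{-tk(k-1)}}{\sum_{n=-S}^Se^{-t(n^2-n_0^2)}},
\end{equation}
where $n_0=0$ for integer $S$ and $n_0=1/2$ otherwise. Suppose that
\begin{equation}
\rho(t_1)<1-2/q\quad\text{for some }t_1,
\label{dip}
\end{equation}
so that the system is in phase A at $t_1$.

For integer $S$ we have $\rho\to2>e^\kappa$, so phase F occurs at some $t_2>t_1$. A slight decrease of $j$ makes the low-temperature phase A. On heating one then meets A--P--F--P--A--P.

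For half-odd-integer $S$ we have $\rho\to1$, so $|K|<\kappa$ at some $t_2>t_1$. Now change $D$ slightly, keeping $j=j_0(D)$. This lifts the degeneracy, so that $e^K\to1/2<e^{-\kappa}$ and phase A returns at some $t_3>t_2$. A still smaller increase of $j$ makes the low-temperature phase F. On heating one then meets F--P--A--P--A--P.

It remains to verify (\ref{dip}). For $S=3/2$ and $e^{-2t}=1/2$ we have $\rho=7/8$. For $S=2$ and $e^{-t}=0.8$ we have $\rho<0.87$. For $S\geq5/2$ take $t=3/L^2\leq1/3$. The bracket in (\ref{P}) then differs from 1 by less than $10^{-12}$. Up to this relative error, the numerator of $\rho$ is at most $1+\frac12e^{t/4}\sqrt{\pi/t}$. By convexity, the terms with $|n|>S$ missing from $\sum e^{-tn^2}$ total at most $2\int_L^\infty e^{-tr^2}dr$. Since $\operatorname{erf}\sqrt3>0.9856$, the denominator exceeds $0.985\sqrt{\pi/t}$. Hence
\begin{equation}
\rho(3/L^2)<\frac1{0.985}\Big(\frac12e^{3/(4L^2)}+\frac1L\sqrt{\frac3\pi}\Big).
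\end{equation}
The right side decreases with $L$. It is below $0.883<8/9$ at $L=3$ and below $0.597<3/5$ at $L=23/2$. Thus (\ref{dip}) holds for all $S\geq3/2$ if $q\geq18$, and for all $q\geq5$ if $S\geq11$.

Five transitions occur for $S=1$ as well. With $D=-0.63$ and $J'=-0.72$,
\[
K(\beta)=0.01\beta+\ln\frac{1+e^{-0.37\beta}+e^{-2\beta}}{1+2e^{-0.63\beta}},
\]
so that $K(0.8)<-0.1185$, $K(6)>0.1184$, $0<K(8)<0.1177$ and $K\to\infty$. For $q=18$ we have $\kappa=\ln(9/8)=0.11778\ldots$, and the sequence on heating is F--P--F--P--A--P. For $q>18$, lower $j$ by $[\ln(9/8)-\kappa]/6$. Then $K(0.8)<-\kappa$, $K(6)>\kappa$ and $K(8)<\kappa$ still hold. This gives at least four transitions, and hence five by the remark after (\ref{gs}).

For an upper bound we count the positive zeros of $e^{j\beta}V_1-cV_2$ with $c=e^{\pm\kappa}$. Order the terms of this exponential sum by decreasing exponent. Descartes' rule bounds its real zeros by the number of sign changes of the coefficients. Laguerre's rule bounds its positive zeros by the number of sign changes of their partial sums \cite{Jameson}. There are at most $\lfloor S\rfloor+1$ negative terms, hence at most $2\lfloor S\rfloor+2$ zeros. If $S$ is a half-odd integer or $D\geq0$, then $K$ crosses $\kappa$ at most once by (\ref{mono}), which leaves at most $2\lfloor S\rfloor+3$ transitions.

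Now let $S$ be an integer and $D<0$. To change sign $2S+2$ times, the partial sums would have to begin and end positive and turn negative at every negative term. For $c>1$ this fails because the last sum is $(2S+1)(1-c)<0$. For $c<1$ it fails because the first negative coefficient is $-c$ and would follow a sum of at least 1. There are thus at most $4S+2$ transitions, and at most $4S+1$ by the remark after (\ref{gs}).

\medskip\noindent
\textbf{Result 3.} \emph{If $S\geq1$ and $q\geq18$, or if $S\geq11$ and $q\geq5$, at least five transitions occur on a non-empty open set of parameters $(J',D)$. The number of transitions never exceeds $4S+1$ for integer $S$, or $2S+2$ for half-odd-integer $S$. For $S=1$ and $S=3/2$ with $q\geq18$, the maximum is therefore exactly five.}
\medskip

Finally we count the compensation points, which are roots of $M=1/q\leq1/3$. The function $M(\beta)$ is analytic and non-constant. Unless $S$ is an integer and $D<-1$, Property 1 shows that $M$ is strictly increasing near every root, so there is at most one root.

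For $S=1$ the equation reads $(q-1)e^{\beta(D+1)}-(q+1)e^{\beta(D-1)}=1$ and has at most two roots by Descartes' rule. For integer $S\geq2$ and $D<-1$, suppose that there were three roots. Then $M$ would have a local minimum of height at most $1/q$ strictly between the outer two, contrary to Property 2.

These bounds are attained. We have $M(0)=0$, and at $D=-1$ the limit of $M$ as $\beta\to\infty$ is $1/2>1/q$ for every $S$. This gives one root. For integer $S$, a slight decrease of $D$ keeps $M>1/q$ at some temperature but changes the limit to zero, which gives two roots. Since $M$ does not depend on $J'$, a large $J'$ places the roots in phase F.

\medskip\noindent
\textbf{Result 4.} \emph{For every $q\geq3$, the largest number of compensation points is two for each integer $S$ and one for each half-odd-integer $S$. Two compensation points require $D<-1$.}
\medskip

Properties 1--4 do not involve the lattice. Results 2 and 4 therefore hold on any lattice of coordination number $q\geq3$ whose Ising ferromagnet orders above a finite coupling $\kappa$, with ``$q\geq5$'' replaced by ``$e^\kappa<2$''. The simple cubic lattice has $e^\kappa\approx1.56$, so the behaviour expected by Oitmaa and Zheng \cite{OZ} holds for all spins. On bipartite lattices Result 1 also carries over, with ``$S(q-2)>1$'' replaced by ``$e^\kappa<2S+1$''.

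\section{Conclusion}

We have studied the critical and compensation points of the decorated mixed-spin Ising ferrimagnet through inequalities for the mean, entropy and free energy of one decorating spin. These inequalities hold for every $S$ and cover the whole parameter space.

On the Bethe lattice reentrance is possible exactly when $S(q-2)>1$, and heating can create uniform order exactly when $S$ is an integer and $q\geq5$. However large the spin, there are never more than two compensation points, and never more than three transitions if $J'\geq0$. Both bounds drop to one for half-odd-integer spins. An antiferromagnetic $J'$ can produce five successive transitions, already for $S=1$.

Two questions remain open for $J'<0$. The thresholds $q\geq18$ and $S\geq11$ in Result 3 are sufficient, and we have not shown them to be optimal. We have also not decided whether more than five transitions can occur for $S\geq2$.

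\end{document}
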